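\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\hJ}{\widehat{J}}

\title{Positive weights and domination of simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
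We determine which simply connected closed manifolds receive a map of nonzero degree from a manifold with positive weights. The only obstruction is the kernel of the transgression to the free loop space. The proof uses the diagonal filtration on the jet algebra of a Sullivan model. As applications, we (1) describe the homology classes of a simply connected finite complex which come from spaces with positive weights, and (2) show that positive weights, unlike formality, do not descend along maps of nonzero degree.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper is about weights on rational homotopy types and their behavior under maps of nonzero degree. We first explain where the questions come from.

\subsection{Motivation: Weights}
A simply connected space has \emph{positive weights} if its minimal model has a second grading which is preserved by the differential and is positive on the generators. Formal spaces have positive weights. So do smooth complex algebraic varieties, where the grading comes from the mixed Hodge structure constructed by Morgan~\cite{Morgan}. Thus positive weights are what remains of the formality of compact K\"ahler manifolds when purity is dropped.

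A closed oriented manifold $N$ \emph{dominates} another one $M$ of the same dimension if there is a map $N\to M$ of nonzero degree. Milivojevi\'c--Stelzig--Zoller~\cite{MSZ} proved that a manifold dominated by a formal manifold is formal. The mixed analogue of their theorem would be a positive answer to the following.

\begin{question}\label{q:descent}
Let $N$ and $M$ be simply connected, and suppose that $N$ has positive weights and dominates $M$. Does $M$ have positive weights?
\end{question}

\subsection{Motivation: Mapping degrees}
A closed oriented manifold is \emph{inflexible} if all its self-maps have degree $0$ or $\pm1$. Simply connected examples go back to Arkowitz--Lupton~\cite{AL}, and Crowley--L\"oh~\cite{CL} studied them in connection with Gromov's functorial semi-norms. Manifolds with positive weights lie at the other extreme, since they have many self-maps~\cite{BMSS,Manin}.

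For this reason, Costoya--Mu\~noz--Viruel~\cite{CMV} proposed to construct maps of unbounded degree to a given manifold by first dominating it by a manifold with positive weights. They considered minimal models of a special shape. To our knowledge, no general criterion is known.

\begin{question}\label{q:which}
Which simply connected closed manifolds are dominated by a manifold with positive weights?
\end{question}

\subsection{Summary}
We answer both questions. Let $LX$ be the free loop space of $X$. Pulling back along the evaluation $S^1\times LX\to X$ and integrating over $S^1$ gives the transgression
\[
\tau\colon \widetilde H^*(X)\to H^{*-1}(LX)
\]
on rational cohomology. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a simply connected closed oriented manifold of positive dimension. The following are equivalent:
\begin{enumerate}
\item $M$ is dominated by a simply connected closed manifold with positive weights.
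\item $\tau\colon \widetilde H^*(M)\to H^{*-1}(LM)$ is injective.
\item Every rational homology class of $M$ of positive degree has a nonzero multiple represented by a map $S^1\times Z\to M$, with $Z$ a closed oriented manifold.
\end{enumerate}
\end{theorem}

In \S\ref{sec:weights}, we review positive weights and study the kernel of $\tau$, whose elements we call \emph{rigid classes}. That 1 implies 2 is the standard argument with the Euler derivation, as in Goodwillie~\cite{Goodwillie}. The content of the theorem is the converse, which produces a positive grading from a hypothesis that mentions no grading.

In \S\ref{sec:jets}, we attach to a Sullivan model its algebra of jets based at the origin. This algebra always has positive weights. The difficulty is to show that the cohomology of the model survives in it. For local rings, the analogous map to based jets defines the arc closure studied in~\cite{dFEI,Mallory}; we use no results from these papers.

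In \S\ref{sec:diagonal}, we prove this survival. The filtration we use is an algebraic form of the diagonal filtration of Gelfand--Fuks~\cite{GF}, which also underlies the chiral homology of Beilinson--Drinfeld~\cite{BD}. We show that its spectral sequence degenerates when there are no rigid classes.

In \S\ref{sec:domination}, we return to topology and prove Theorem~\ref{thm:main}. We also treat individual homology classes. Let $K(X)\subset\widetilde H^*(X)$ consist of the classes which die when rigid classes are killed repeatedly (Definition~\ref{def:K}).

\begin{theorem}\label{thm:classes}
Let $X$ be a simply connected finite complex and $n>0$. A class $\alpha\in H_n(X)$ is the image of a class of a simply connected finite complex with positive weights if and only if $\alpha$ annihilates $K(X)$.
\end{theorem}

Finally, the criterion gives a negative answer to Question~\ref{q:descent}.

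\begin{theorem}\label{thm:example}
There is an inflexible simply connected closed $34$-manifold which is dominated by a simply connected closed manifold with positive weights. In particular, positive weights do not descend along maps of nonzero degree.
\end{theorem}

The inflexible manifolds of~\cite{AL,CL} cannot be used here; see Remark~\ref{rem:CMV}, which also discusses the relation to~\cite{CMV}. The example is constructed in the Appendix.

\subsection*{Notation}
\begin{itemize}
\item Vector spaces and (co)homology are over $\bQ$ unless specified. Manifolds are smooth, and $X_\bQ$ is the rationalization of $X$.
\item A cdga is a commutative dg algebra in degrees $\geq0$ whose degree $0$ part is $\bQ$. It is \emph{free} if its underlying algebra is the free graded commutative algebra $\Lambda V$ on some $V=V^{\geq1}$. It is \emph{of finite type} if it is finite-dimensional in each degree.
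\item Upper indices denote degrees, and lower indices on a weighted algebra denote weights.
\item $\fS_m$ is the symmetric group. It acts on tensor powers with Koszul signs.
\item We use the dictionary between spaces and cdgas of~\cite{FHT}.
\end{itemize}

\section{Positive weights}\label{sec:weights}
\subsection{A short review}
\begin{definition}
A cdga $B$ has \emph{positive weights} if it has a decomposition into subcomplexes $B=\bigoplus_{w\geq0}B_w$ with $B_0=\bQ$ and $B_wB_{w'}\subset B_{w+w'}$. A simply connected space has positive weights if its minimal model does.
\end{definition}

If $B$ has positive weights and $H^1(B)=0$, then its minimal model has positive weights: in the inductive construction, one makes all choices homogeneous for the weight.

We need two classical theorems.

\begin{theorem}[{\cite{MOT,BMSS}, see also \cite{Manin}}]\label{thm:selfmaps}
Let $Y$ be a simply connected finite complex with positive weights. For every prime $\ell$, there is a map $s_\ell\colon Y\to Y$ which is an isomorphism on $H^*(Y;\bQ)$ and zero on $\widetilde H^*(Y;\bZ/\ell)$.
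\end{theorem}

If $Y$ is a closed manifold of positive dimension, the degree of $s_\ell$ is a nonzero multiple of $\ell$. Hence an inflexible manifold does not have positive weights.

\begin{theorem}[{Sullivan~\cite[Theorem 13.2]{Sullivan}, Barge~\cite{Barge}}]\label{thm:realization}
Let $C$ be a cdga with $H^1(C)=0$ whose cohomology is a finite-dimensional Poincar\'e duality algebra of formal dimension $n\geq5$. If $4$ divides $n$, suppose that the intersection form on $H^{n/2}(C)$ is hyperbolic. Then $C$ is a model of a simply connected closed $n$-manifold.
\end{theorem}

\subsection{Rigid classes}
Let $A=(\Lambda V,d)$ be a free cdga. Let $\Omega_A=A\otimes\partial V$ be the free $A$-module on a copy $\partial V$ of $V$, and let $\partial\colon A\to\Omega_A$ be the derivation of degree $0$ extending $v\mapsto\partial v$. We make $\Omega_A$ a dg module by $d(\partial v)=\partial(dv)$. Then $\partial$ is a chain map.

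\begin{definition}
A class $x\in\widetilde H(A)$ is \emph{rigid} if $\partial x=0$ in $H(\Omega_A)$. We say that $A$ has \emph{no rigid classes} if $0$ is the only one.
\end{definition}

Suppose that $A$ is the minimal model of a simply connected finite complex $X$. Then $LX$ has the model $\Lambda(V\oplus sV)$, in which $\tau$ is induced by the derivation $v\mapsto sv$; see~\cite{VB}. The part of word length one in $sV$ is a direct summand, and it is a shift of $\Omega_A$. So the rigid classes are exactly the elements of $\ker\tau$.

\begin{lemma}\label{lem:derivation}
Let $f\colon A\to B$ be a morphism of cdgas and $x\in\widetilde H(A)$ a rigid class.
\begin{enumerate}
\item If $\theta$ is a derivation of $B$ of even degree commuting with $d$, then $\theta(f(x))=0$ in $H(B)$.
\item If $B$ has positive weights, then $f(x)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\Omega_A\to B$ given by $a\,\partial v\mapsto f(a)\theta(f(v))$ is a chain map, and it sends $\partial a$ to $\theta(f(a))$. This proves 1. For 2, take the derivation which acts on $B_w$ by $w$. It is invertible on $\widetilde H(B)$.
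\end{proof}

There is no nonzero rigid class of degree $1$, because $\Omega_A^0=0$. We can therefore kill rigid classes without leaving the class of free cdgas.

\begin{definition}\label{def:K}
Put $A^{(0)}=A$. Given $A^{(i)}$, choose homogeneous cocycles $a_\nu$ representing a basis of its rigid classes, and let $A^{(i+1)}$ be obtained by adjoining free generators $y_\nu$ with $dy_\nu=a_\nu$. We set
\[
A^{(\infty)}:=\bigcup_iA^{(i)},\qquad K(A):=\ker\bigl(H(A)\to H(A^{(\infty)})\bigr).
\]
If $A$ is the minimal model of $X$, we write $K(X)$ for $K(A)$.
\end{definition}

A rigid class of $A^{(\infty)}$ comes from a rigid class of some $A^{(i)}$, so $A^{(\infty)}$ has no rigid classes. Moreover, $K(A)=0$ if and only if $A$ has no rigid classes. For $A$ of finite type, Theorem~\ref{thm:algebraic} will show that $K(A)$ does not depend on the choices.

\section{Jets}\label{sec:jets}
\subsection{The jet algebra}
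Let $A=(\Lambda V,d)$ be a free cdga.

\begin{definition}
The \emph{jet algebra} of $A$ is $J:=\Lambda(V\oplus\partial V\oplus\partial^2V\oplus\cdots)$, where $\partial^iv$ has the degree of $v$ and weight $i$. It has the derivation $\partial\colon\partial^iv\mapsto\partial^{i+1}v$ and the differential $d(\partial^iv)=\partial^i(dv)$. We write $\oJ$ for its part of positive degree. The \emph{based jet algebra} is $J^\circ:=J/VJ$.
\end{definition}

The differential preserves weights and commutes with $\partial$. We have $J_0=A$ and $J_1=\Omega_A$. The ideal $VJ$ is stable under $d$, and $J^\circ$ has positive weights. Since $\exp(\partial)$ is multiplicative, we obtain morphisms of cdgas
\begin{equation}\label{eq:fw}
f_w\colon A\to J^\circ/J^\circ_{>w},\qquad a\mapsto\sum_{i=0}^w\frac{\partial^ia}{i!}.
\end{equation}

\subsection{The $\mathfrak{sl}_2$-action}
The absence of rigid classes says that $\partial$ is injective on the weight $0$ part of $H(\oJ)$. In the other weights, injectivity is automatic.

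\begin{lemma}\label{lem:sl2}
For $w\geq1$, the map $\partial\colon H(J_w)\to H(J_{w+1})$ is injective.
\end{lemma}
\begin{proof}
Define derivations $h$ and $L$ of $J$ by
\[
h(\partial^iv)=i\,\partial^iv,\qquad L(\partial^iv)=i(i-1)\,\partial^{i-1}v.
\]
Then $[L,\partial]=2h$, as one checks on generators, and $L$ vanishes on $J_0$ and $J_1$. The derivation $[L,d]$ vanishes on $V$, and $[[L,d],\partial]=2[h,d]=0$. Hence $[L,d]=0$, and $L$ acts on cohomology.

Let $x\in H(J_w)$ satisfy $\partial x=0$. The commutation relation gives
\[
\partial L^jx=-j(2w-j+1)\,L^{j-1}x.
\]
The coefficient is nonzero for $1\leq j\leq w$, and $L^wx=0$. By descending induction on $j$, we get $x=0$.
\end{proof}

\begin{corollary}\label{cor:split}
Suppose that $A$ has no rigid classes, and put $H:=H(\oJ)$.
\begin{enumerate}
\item $H$ is a free $\bQ[\partial]$-module, and every nonzero element of $\widetilde H(A)\subset H$ belongs to a basis.
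\item As a complex of $\bQ[\partial]$-modules, $\oJ$ is the direct sum of $H$ and a contractible complex.
\end{enumerate}
\end{corollary}
\begin{proof}
A $\bQ[\partial]$-module graded by nonnegative weights on which $\partial$ is injective is free on any homogeneous complement of the image of $\partial$. By the hypothesis and Lemma~\ref{lem:sl2}, this applies to $H$, which proves 1.

The operator $\partial$ is also injective on $\oJ$, as is clear from \eqref{eq:Jbar} below. So the modules of coboundaries are free as well. Hence the surjections from cochains to coboundaries and from cocycles to cohomology split, which proves 2.
\end{proof}

\subsection{Example: a solvable Lie algebra}
This example is not used later, but it shows how positive weights can appear. If $A$ is the Chevalley--Eilenberg algebra of a finite-dimensional Lie algebra $\fg$, then $J^\circ$ is that of the graded Lie algebra $t\fg[t]$, and $\exp(\partial)$ is dual to the evaluation at $t=1$.

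Let $\fg$ have the basis $u,x,y$ with $[u,x]=x$, $[u,y]=-y$ and $[x,y]=0$. It has no positive grading. Nevertheless,
\[
ut\wedge xt^2\wedge yt+ut\wedge xt\wedge yt^2-ut^2\wedge xt\wedge yt
\]
is a cycle of $t\fg[t]$, and it evaluates to the top class $u\wedge x\wedge y$.

\section{Diagonal filtration}\label{sec:diagonal}
\subsection{Supports}
Put $\cP_m:=\bQ[[p_1,\dots,p_m]]$, and let $t_i$ act on it as the partial derivative with respect to $p_i$. Then
\[
\cP_m\cong\Hom_\bQ(\bQ[t_1,\dots,t_m],\bQ)
\]
is an injective module over $\bQ[t_1,\dots,t_m]$, the coordinate ring of $\bA^m$. For a closed subset $Y\subset\bA^m$, let $\Gamma_Y\subset\cP_m$ consist of the series annihilated by a power of the ideal of $Y$. By the Leibniz rule, $\Gamma_Y$ is stable under multiplication by $\bQ[p]:=\bQ[p_1,\dots,p_m]$.

A surjection $\sigma\colon\{1,\dots,m\}\to\{1,\dots,r\}$ defines an embedding
\[
\delta_\sigma\colon\bA^r\to\bA^m,\qquad(s_j)_j\mapsto(s_{\sigma(i)})_i.
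\]
We call its image an \emph{$r$-dimensional diagonal}. We write $q_1,\dots,q_r$ for the variables of $\cP_r$, and regard $\cP_r$ as a subring of $\cP_m$ by $q_j=\sum_{\sigma(i)=j}p_i$.

\begin{lemma}\label{lem:supports}
\begin{enumerate}
\item $\Gamma_{Y\cap Y'}=\Gamma_Y\cap\Gamma_{Y'}$ and $\Gamma_{Y\cup Y'}=\Gamma_Y+\Gamma_{Y'}$.
\item For a closed subset $Y\subset\bA^r$, multiplication gives an isomorphism
\[
\bQ[p]\otimes_{\bQ[q]}\Gamma_Y\xrightarrow{\ \cong\ }\Gamma_{\delta_\sigma(Y)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
An injective module over a Noetherian ring is a direct sum of injective hulls of residue fields of prime ideals. The submodule $\Gamma_Y$ is the sum of the summands whose prime lies in $Y$. This proves 1.

For 2, choose an element $i_j$ in each fiber $\sigma^{-1}(j)$, and use as coordinates the $q_j$ together with the remaining $p_i$. In these coordinates, the derivative with respect to $q_j$ is $t_{i_j}$, and the derivative with respect to a remaining $p_i$ is $t_i-t_{i_{\sigma(i)}}$. These differences generate the ideal of the diagonal. So a series lies in $\Gamma_{\delta_\sigma(Y)}$ if and only if it is a polynomial in the remaining $p_i$ with coefficients in $\Gamma_Y$.
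\end{proof}

\subsection{The filtration and its graded pieces}
Let $A=(\Lambda V,d)$ be a free cdga, not necessarily of finite type. Writing the monomial $\partial^{k_1}v_1\cdots\partial^{k_m}v_m$ as $v_1\otimes\cdots\otimes v_m\otimes p_1^{k_1}\cdots p_m^{k_m}$, we have
\begin{equation}\label{eq:Jbar}
\oJ=\bigoplus_{m\geq1}\bigl(V^{\otimes m}\otimes\bQ[p_1,\dots,p_m]\bigr)_{\fS_m},
\end{equation}
and $\partial$ is the multiplication by $p_1+\cdots+p_m$. We set
\[
\hJ:=\bigoplus_{m\geq1}\bigl(V^{\otimes m}\otimes\cP_m\bigr)_{\fS_m}\subset\prod_w\oJ_w,
\]
where the product is taken in each degree separately. The inclusion is an equality if $A$ is of finite type. The subspace $\hJ$ is closed under multiplication. It is also closed under $d$, because applying $d$ to the $i$-th factor replaces $p_i$ by a sum of new variables.

For $r\geq0$, let $Y^m_r\subset\bA^m$ be the set of points which have a zero coordinate or have at most $r$ distinct coordinates. We define
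\[
F_r:=\bigoplus_{m\geq1}\bigl(V^{\otimes m}\otimes\Gamma_{Y^m_r}\bigr)_{\fS_m}.
\]
This is an increasing filtration of $\hJ$. It is exhaustive, since $Y^m_r=\bA^m$ for $r\geq m$.

The set $Y^m_0$ is the union of the coordinate hyperplanes. By Lemma~\ref{lem:supports}, $\Gamma_{Y^m_0}$ is spanned by the series which are polynomial in at least one variable. Hence
\begin{equation}\label{eq:F0}
F_0=\oJ\cdot(\bQ\oplus\hJ).
\end{equation}
In particular, $F_0$ is a subcomplex.

Let $r\geq1$, and let $q_j$ act on $\oJ^{\otimes r}$ by $\partial$ on the $j$-th factor. For a $\bQ[q]$-module $E$ with a compatible action of $\fS_r$, we consider the complex
\[
C_r(E):=\bigl(\oJ^{\otimes r}\otimes_{\bQ[q]}E\bigr)_{\fS_r}.
\]
Multiplication defines a chain map
\[
\mu_r\colon C_r(\cP_r)\to\hJ,\qquad
x_1\otimes\cdots\otimes x_r\otimes\sum_kc_kq^k\mapsto\sum_kc_k\,\partial^{k_1}x_1\cdots\partial^{k_r}x_r.
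\]
We put $Q_r:=\cP_r/\Gamma_{Y^r_{r-1}}$. For example, $Q_1=\bQ[[q]]/\bQ[q]$.

\begin{lemma}\label{lem:graded}
For $r\geq1$, we have $F_r=F_{r-1}+\operatorname{im}\mu_r$. In particular, every $F_r$ is a subcomplex. Moreover, $\mu_r$ induces an isomorphism of complexes
\[
C_r(Q_r)\xrightarrow{\ \cong\ }F_r/F_{r-1}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Jbar}, the part of $\oJ^{\otimes r}$ of word length $m$ is
\[
\Bigl(\bigoplus_\sigma V^{\otimes m}\otimes\bQ[p]\Bigr)_{\fS_m},
\]
where $\sigma$ runs over the surjections $\{1,\dots,m\}\to\{1,\dots,r\}$. On the summand indexed by $\sigma$, the variable $q_j$ acts as $\sum_{\sigma(i)=j}p_i$. The group $\fS_r$ acts freely on the surjections, and its orbits correspond to the $r$-dimensional diagonals $\Delta\subset\bA^m$. By 2 of Lemma~\ref{lem:supports}, the part of $C_r(\cP_r)$ of word length $m$ is therefore
\[
\Bigl(V^{\otimes m}\otimes\bigoplus_\Delta\Gamma_\Delta\Bigr)_{\fS_m},
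\]
and $\mu_r$ is induced by the sum map $\bigoplus_\Delta\Gamma_\Delta\to\cP_m$. If $\Delta$ is the image of $\delta_\sigma$, then $\Delta\cap Y^m_{r-1}=\delta_\sigma(Y^r_{r-1})$. So $C_r(Q_r)$ has the same description, with $\Gamma_\Delta$ replaced by $\Gamma_\Delta/\Gamma_{\Delta\cap Y^m_{r-1}}$.

It remains to see that the sum map induces an isomorphism
\[
\bigoplus_\Delta\Gamma_\Delta/\Gamma_{\Delta\cap Y^m_{r-1}}\to\Gamma_{Y^m_r}/\Gamma_{Y^m_{r-1}}.
\]
It is surjective by 1 of Lemma~\ref{lem:supports}, since $Y^m_r=Y^m_{r-1}\cup\bigcup_\Delta\Delta$. Suppose that $g_\Delta\in\Gamma_\Delta$ and $\sum_\Delta g_\Delta\in\Gamma_{Y^m_{r-1}}$. Then each $g_\Delta$ is supported on
\[
\Delta\cap\Bigl(Y^m_{r-1}\cup\bigcup_{\Delta'\neq\Delta}\Delta'\Bigr).
\]
Two distinct $r$-dimensional diagonals meet inside $Y^m_{r-1}$. Hence $g_\Delta\in\Gamma_{\Delta\cap Y^m_{r-1}}$, which proves injectivity.
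\end{proof}

\begin{proposition}\label{prop:survival}
If $A$ has no rigid classes, then $\exp(\partial)$ induces an injection $\widetilde H(A)\to H(\hJ/F_0)$.
\end{proposition}
\begin{proof}
Fix a splitting as in Corollary~\ref{cor:split}. The inclusion $H^{\otimes r}\subset\oJ^{\otimes r}$ is $\fS_r$-equivariant and is a homotopy equivalence of complexes of $\bQ[q]$-modules. Since taking coinvariants is exact, we obtain
\begin{equation}\label{eq:HC}
H(C_r(E))=\bigl(H^{\otimes r}\otimes_{\bQ[q]}E\bigr)_{\fS_r},
\end{equation}
naturally in $E$. In particular, $H(C_r(\cP_r))\to H(C_r(Q_r))$ is surjective. By Lemma~\ref{lem:graded}, this map factors as
\[
H(C_r(\cP_r))\xrightarrow{\ \mu_r\ }H(F_r/F_0)\to H(F_r/F_{r-1}).
\]
So the second arrow is surjective in all degrees, and the long exact sequence shows that $H(F_{r-1}/F_0)\to H(F_r/F_0)$ is injective. As the filtration is exhaustive, the map
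\[
H\otimes_{\bQ[q]}\bigl(\bQ[[q]]/\bQ[q]\bigr)=H(F_1/F_0)\to H(\hJ/F_0)
\]
is injective.

For a cocycle $a\in A$ of positive degree, we have $\exp(\partial)a=\mu_1(a\otimes e^q)$. If $[a]\neq0$, then $[a]$ belongs to a basis of $H$. Since $e^q$ is not a polynomial, $[a]\otimes e^q\neq0$.
\end{proof}

\subsection{Positive weights versus rigid classes}
\begin{theorem}\label{thm:algebraic}
Let $A$ be a free cdga of finite type and $a\in A$ a cocycle of positive degree. The following are equivalent:
\begin{enumerate}
\item $[a]\in K(A)$.
\item Every morphism from $A$ to a cdga with positive weights sends $[a]$ to zero.
\item $\partial^wa$ is exact in $J^\circ$ for every $w$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f\colon A\to B$ be a morphism to a cdga with positive weights. By Lemma~\ref{lem:derivation}, every morphism $A^{(i)}\to B$ extends to $A^{(i+1)}$. So $f$ extends to $A^{(\infty)}$, and 1 implies 2. Applying 2 to the morphisms \eqref{eq:fw} and taking components of weight $w$, we get 3.

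Suppose 3. Write $\partial^wa/w!=dy_w+z_w$ with $y_w\in\oJ_w$ and $z_w\in(VJ)_w$. Since $A$ is of finite type, $\sum_wy_w$ belongs to $\hJ$ and $\sum_wz_w$ belongs to $V\cdot(\bQ\oplus\hJ)$. The latter space is contained in $F_0$ by \eqref{eq:F0}. Thus $\exp(\partial)a$ is exact in $\hJ/F_0$.

The inclusion $A\subset A^{(\infty)}$ comes from an inclusion of generators, so it induces a map between the complexes $\hJ/F_0$ of the two algebras. Hence $\exp(\partial)a$ is also exact in the complex of $A^{(\infty)}$. Proposition~\ref{prop:survival} applies to $A^{(\infty)}$ and gives $[a]=0$ in $H(A^{(\infty)})$. This is 1.
\end{proof}

\section{Domination}\label{sec:domination}
\subsection{From rational maps to maps}
The following is the usual way to apply Theorem~\ref{thm:selfmaps}; compare~\cite{MOT}.

\begin{lemma}\label{lem:lift}
Let $X$ and $Y$ be simply connected finite complexes, and suppose that $Y$ has positive weights. For any map $g\colon Y\to X_\bQ$, there is a rational equivalence $s\colon Y\to Y$ such that $g\circ s$ lifts to $X$ up to homotopy.
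\end{lemma}
\begin{proof}
Let $G$ be a finite abelian group. Some composition of the maps $s_\ell$ annihilates $\widetilde H^*(Y;G)$. Indeed, if $G'\subset G$ has prime index $\ell$, then the image of $s_\ell^*$ comes from $\widetilde H^*(Y;G')$, and we can use induction on the order of $G$. If $G$ is only a torsion group, each class in $\widetilde H^*(Y;G)$ comes from a finite subgroup, because $Y$ is a finite complex. So each such class is annihilated by a rational self-equivalence of $Y$.

The Moore--Postnikov tower of $X\to X_\bQ$ consists of principal fibrations. The obstructions to lifting lie in the groups $H^j(Y;\pi_j(X_\bQ,X))$ with $2\leq j\leq\dim Y$, and the coefficients are torsion groups. At each of these finitely many stages, we precompose with a rational self-equivalence which annihilates the obstruction.
\end{proof}

\subsection{The case of complexes}
\begin{proof}[Proof of Theorem~\ref{thm:classes}]
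Let $A$ be the minimal model of $X$. If $\alpha$ comes from a space with positive weights, it annihilates $K(A)$ by Theorem~\ref{thm:algebraic}.

Conversely, since $H^n(A)$ is finite-dimensional, Theorem~\ref{thm:algebraic} shows that for large $w$ the kernel of $f_w$ on $H^n(A)$ is $K(A)\cap H^n(A)$. Let $C$ be the quotient of $J^\circ/J^\circ_{>w}$ by its elements of degree greater than $n+1$. This does not change $H^n$. The cdga $C$ is finite-dimensional, has positive weights, and satisfies $C^1=0$. Hence it is a model of a simply connected finite complex $Y$ with positive weights.

The morphism $A\to C$ defines a map $Y\to X_\bQ$. By Lemma~\ref{lem:lift}, there is a map $Y\to X$ with the same image in rational homology. In degree $n$, this image is the annihilator of $K(A)$.
\end{proof}

\subsection{The case of manifolds}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dual of $\tau$ is the map $H_{j-1}(LM)\to H_j(M)$ which sends a class $c$ to the image of $[S^1]\times c$ under the evaluation. By Thom~\cite{Thom}, a nonzero multiple of every rational class of $LM$ is represented by a closed oriented manifold. Hence 2 and 3 are equivalent. A map of nonzero degree is injective on rational cohomology, so 1 implies 2 by Lemma~\ref{lem:derivation}.

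Suppose 2, and put $n=\dim M$. If $n\leq4$, then $M$ is formal and has positive weights itself. Let $n\geq5$, let $A$ be the minimal model of $M$, and let $\omega\in A^n$ represent a nonzero class. Since $K(A)=0$, Theorem~\ref{thm:algebraic} gives a weight $w$ such that $\partial^w\omega$ is not exact in $B:=J^\circ/J^\circ_{>w}$. Choose a linear form $\lambda$ on $B$, concentrated in degree $n$ and weight $w$, with $\lambda\circ d=0$ and $\lambda(\partial^w\omega)\neq0$.

To control the intersection form, we double $B$. Put
\[
B':=B\times_\bQ B=\bQ\oplus B^{>0}\oplus B^{>0},\qquad\lambda':=(\lambda,-\lambda).
\]
Let $f\colon A\to B'$ be given by $f(a)=(f_w(a),0)$ in positive degrees. Then $\lambda'(f(\omega))\neq0$. As in Lambrechts--Stanley~\cite{LS}, we divide by the radical:
\[
C:=B'/\{x\in B'\mid\lambda'(xy)=0\text{ for all }y\in B'\}.
\]
The radical is a dg ideal, and it is homogeneous for degree and weight. So $C$ is a finite-dimensional cdga with positive weights and $C^1=0$. The pairings $C^j\times C^{n-j}\to\bQ$ are perfect and compatible with $d$. Hence $H(C)$ is a Poincar\'e duality algebra of formal dimension $n$. In the degrees $0<j<n$, the complex $C$ is the orthogonal sum of two copies of one complex, with opposite pairings. So the intersection form is hyperbolic when $4$ divides $n$.

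By Theorem~\ref{thm:realization}, $C$ is a model of a simply connected closed $n$-manifold $N$, which has positive weights. The morphism $A\to C$ defines a map $N\to M_\bQ$ which is nonzero on $H^n$. By Lemma~\ref{lem:lift}, we obtain a map $N\to M$ of nonzero degree.
\end{proof}

We record what does descend from the dominating manifold. The use of Poincar\'e duality below is the same as in~\cite{MSZ}.

\begin{corollary}\label{cor:rational}
If $M$ satisfies the conditions of Theorem~\ref{thm:main}, then the self-maps of $M_\bQ$ have infinitely many degrees.
\end{corollary}
\begin{proof}
Let $A=(\Lambda V,d)$ and $\omega$ be as above. Since $[\partial\omega]\neq0$, there is a chain map $\Omega_A\to\bQ[-n]$ which is nonzero on $\partial\omega$. It is adjoint to an $A$-linear chain map $\Omega_A\to\Hom_\bQ(A,\bQ)[-n]$. By Poincar\'e duality, there is a quasi-isomorphism of dg modules $A\to\Hom_\bQ(A,\bQ)[-n]$. As $\Omega_A$ is semi-free, our map lifts to $A$ up to homotopy. This gives a derivation $D$ of $A$ of degree $0$ which commutes with $d$ and satisfies $[D\omega]\neq0$.

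The derivation $D$ restricts to an element of the Lie algebra of the linear algebraic group $\mathrm{Aut}(\Lambda V^{\leq n},d)$. So the character of this group on $H^n(\Lambda V^{\leq n})=H^n(A)$ is nonconstant on the identity component. It takes infinitely many values on the rational points, which are dense in that component. Finally, every automorphism of $\Lambda V^{\leq n}$ extends to an endomorphism of $A$, because $H^{>n}(A)=0$.
\end{proof}

\begin{remark}\label{rem:CMV}
The examples of~\cite{AL,CL} are inflexible because their models have only finitely many self-map degrees. By Corollary~\ref{cor:rational}, they are not dominated by manifolds with positive weights. This disagrees with the conclusion about these examples in~\cite{CMV}, as we understand it. We use no result of~\cite{CMV}. The manifold constructed below is inflexible for a different reason: it has weights of both signs, and they obstruct integral self-maps.
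\end{remark}

\section{Appendix: Proof of Theorem~\ref{thm:example}}
We modify the rational homotopy type of $(\mathbb{CP}^3)^5\times\mathbb{CP}^2$ by adding two cells and their duals. The attaching map is a sum of terms of different multidegrees, an idea which goes back to Mimura--Toda~\cite{MT}.

\subsection{Construction}
Put
\[
R:=\bQ[a_1,\dots,a_5,z]/(a_1^4,\dots,a_5^4,z^3),
\]
with generators of degree $2$ and zero differential. This is a Poincar\'e duality algebra of formal dimension $34$. We give each $a_i$ the weight $1$ and $z$ the weight $-1$. The top class has weight $13$.

The residue field $\bQ$ has the minimal semi-free resolution of Tate~\cite{Tate},
\[
T:=R\otimes\Lambda(\bar a_1,\dots,\bar a_5,\bar z,u_1,\dots,u_5,u),
\]
\[
d\bar a_i=a_i,\qquad d\bar z=z,\qquad du_i=a_i^3\bar a_i,\qquad du=z^2\bar z.
\]
Here $\bar a_i$ and $\bar z$ have degree $1$, each $u_i$ has degree $6$, and $u$ has degree $4$. In the derived category $D(R)$ of dg modules, $\Hom(\bQ,\bQ[-j])$ is dual to the degree $j$ part of $T\otimes_R\bQ$.

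Let $\zeta\colon T\to\bQ[-6]$ be the $R$-linear chain map which takes the value $1$ on the six monomials
\begin{equation}\label{eq:six}
u_1,\ \dots,\ u_5,\qquad\bar a_1\bar a_2\bar a_3\bar a_4\bar a_5\bar z,
\end{equation}
and the value $0$ on the other monomials in the generators of $T$. All six have weight $4$, so $\zeta$ is homogeneous for the weight.

The mapping fiber $T\oplus\bQ[-7]$ of $\zeta$ is thus a weight-graded dg module. Its cohomology is one-dimensional in degrees $0$ and $7$, and zero otherwise. Divide it by the acyclic submodule spanned by all elements of degree greater than $7$ and by a weight-homogeneous complement of the cocycles in degree $7$. Shifting degrees by $8$, we get a finite-dimensional weight-graded dg $R$-module $I$ in degrees $8,\dots,15$, with a distinguished triangle
\begin{equation}\label{eq:triangle}
I\xrightarrow{\ \pi\ }\bQ[-8]\xrightarrow{\ \zeta\ }\bQ[-14]\to I[1].
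\end{equation}
Its dual $I^\vee:=\Hom_R(I,R)\cong\Hom_\bQ(I,\bQ)[-34]$ lives in degrees $19,\dots,26$.

We define
\[
S:=R\oplus I\oplus I^\vee.
\]
The graded commutative product is given by the $R$-module structures, by $I\cdot I=I^\vee\cdot I^\vee=0$, and by the evaluation $I^\vee\otimes I\to R$. The evaluation takes values in $R^{\geq27}$, which annihilates $I$ and $I^\vee$. So every product of three elements of $I\oplus I^\vee$ vanishes, and $S$ is a cdga.

The cohomology $H(S)=R\oplus H(I)\oplus H(I^\vee)$ is a Poincar\'e duality algebra of formal dimension $34$. By Theorem~\ref{thm:realization}, $S$ is a model of a simply connected closed $34$-manifold $M$. We fix a minimal model $\rho\colon A\to S$. Since $R\subset S$ is an equality below degree $8$ and is injective on cohomology, we can choose it so that the subalgebra $P\subset A$ generated in degrees at most $7$ is the minimal model of $R$.

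Theorem~\ref{thm:example} follows from Theorem~\ref{thm:main} and the next two lemmas.

\subsection{Absence of rigid classes}
\begin{lemma}
The algebra $A$ has no rigid classes.
\end{lemma}
\begin{proof}
Let $x\in H^j(S)$, $j>0$, correspond to a rigid class. By Lemma~\ref{lem:derivation}, it is annihilated by all derivations of $S$ of even degree commuting with $d$. One such derivation acts by $0$, $1$ and $-1$ on $R$, $I$ and $I^\vee$, respectively. Hence $x\in R$, and we may assume that $j$ is even.

Suppose $j\leq26$. For $b\in R^{34-j}$, define $\theta_b(r)=(\deg r)\,br$ for homogeneous $r\in R$, and let $\theta_b$ vanish on $I\oplus I^\vee$. Since $\deg b\geq8$, the element $b$ annihilates $I$, $I^\vee$ and $R^{\geq27}$. So $\theta_b$ is a derivation, and it commutes with $d$. We get $bx=0$ for all $b$, hence $x=0$ by Poincar\'e duality.

Suppose $j\geq28$. A monomial of $R^j$ is the top monomial divided by at most three variables, so its weight is at least $10$. Hence the derivation of $S$ which multiplies by the weight is injective on $R^j$, and again $x=0$.
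\end{proof}

\subsection{Inflexibility}
\begin{lemma}
Every self-map of $M$ has degree $0$ or $\pm1$.
\end{lemma}
\begin{proof}
Let $g\colon M\to M$ have nonzero degree. Then $g^*$ is injective, hence bijective, on $H^*(M)$. An element of $H^2(M)=R^2$ which involves at least two variables has a nonzero fourth power. So $g^*$ permutes the six lines spanned by the variables. It is enough to prove the claim for an iterate of $g$, and we may assume
\[
g^*a_i=\lambda_ia_i,\qquad g^*z=\mu z.
\]
The numbers $\lambda_i$ and $\mu$ are nonzero rational eigenvalues of an integer matrix, so they are nonzero integers. We denote this diagonal automorphism of $R$ by $\varphi$.

The map $g$ is represented by an automorphism $G$ of $A$, which preserves $P$. We have $\rho\circ G=\varphi\circ\rho$ on $P$. Indeed, this holds on the generators of degree $2$, the other generators of $P$ have odd degree, and $R$ is evenly graded. Now $G$ induces an isomorphism from the dg $P$-module $A/P$ to its twist by $G|_P$. Moreover, $A/P\to S/R$ is a quasi-isomorphism, and restriction along $P\to R$ is an equivalence of derived categories. Therefore $E:=I\oplus I^\vee$ satisfies
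\[
E\cong\varphi^*E\quad\text{in }D(R).
\]

The lowest cohomology of $E$ is one-dimensional and lies in degree $8$. So $\Hom(E,\bQ[-8])$ is a line, spanned by the map $\pi$ of \eqref{eq:triangle}, extended by zero on $I^\vee$. Since $\Hom(\bQ,\bQ)=\bQ$, that triangle gives
\[
\{\xi\in\Hom(\bQ[-8],\bQ[-14])\mid\xi\circ\pi=0\}=\bQ\,\zeta.
\]
The left-hand side depends only on the isomorphism class of $E$. Hence the action of $\varphi$ on $\Hom(\bQ,\bQ[-6])$ preserves the line $\bQ\,\zeta$.

This action is computed by the diagonal lift of $\varphi$ to $T$. The lift multiplies the monomials \eqref{eq:six} by $\lambda_1^4,\dots,\lambda_5^4$ and $\lambda_1\cdots\lambda_5\mu$, so these six numbers are equal. Thus the $|\lambda_i|$ have a common value $\lambda$, and $\lambda^4=\lambda^5|\mu|$. Since $\lambda$ and $|\mu|$ are positive integers, both are equal to $1$. We conclude that $\deg g=(\lambda_1\cdots\lambda_5)^3\mu^2=\pm1$.
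\end{proof}

\end{document}
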